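\documentclass[a4paper]{article}
\usepackage[a4paper,left=3cm,bottom=2.5cm,right=3cm,top=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Hermite polynomials for the minimax lower bound on the invariant density of discretely observed diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X_t)_{t\ge0}$ be a stationary scalar diffusion observed at the times $0,\Delta_n,\dots,n\Delta_n$. Amorino and Gloter proved that, in the intermediate sampling regime, a $\beta$-H\"older invariant density cannot be estimated at a point with quadratic risk of smaller order than $n^{-2\beta/(2\beta+1)}$. Their proof uses Malliavin calculus, Gaussian bounds on derivatives of transition densities and estimates on local times. We give a short proof which needs none of these and applies to every bounded sampling step. We compare an Ornstein--Uhlenbeck process with a model obtained from it by a change of drift followed by a change of variable. The effect of the change of variable is an explicit Gaussian computation. The effect of the change of drift is controlled by Girsanov's theorem and an expansion in Hermite polynomials.
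\end{abstract}

\section{Introduction}

We are interested in the stationary solution of the one-dimensional equation
\begin{equation}\label{eq:model}
X_t=X_0+\int_0^t b(X_s)\,ds+\int_0^t a(X_s)\,dB_s,
\end{equation}
where $B$ is a Brownian motion. The data are $X_0,X_{\Delta_n},\dots,X_{n\Delta_n}$, the time horizon is $T_n=n\Delta_n$, and the quantity to be estimated is the invariant density at a given point $x^*$.

When the whole path is observed, the optimal quadratic risk is of order $1/T_n$, see \cite{Kut}. For a fixed sampling step, Butucea and Neumann \cite{BN} showed that the efficiency bounds are those of independent observations. The transition between these two situations was described by Amorino and Gloter \cite{AG}. For densities of smoothness $\beta$, they prove that a kernel estimator has risk $O(1/T_n)$ if $\Delta_n\le T_n^{-1/(2\beta)}$, and $O(n^{-2\beta/(2\beta+1)})$ otherwise. They call the second case the intermediate regime. Their main result, Theorem 3 in \cite{AG}, is the matching lower bound
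\begin{equation}\label{eq:lower}
\inf_{\hat\pi_n}\ \sup_{(a,b)\in\Sigma}\E_{(a,b)}\big[(\hat\pi_n-\pi_{(a,b)}(x^*))^2\big]\ \ge\ c\,n^{-\frac{2\beta}{2\beta+1}},
\end{equation}
where $\pi_{(a,b)}$ is the invariant density and $\Sigma$ is the class of coefficients recalled in Section \ref{s:model}.

To prove \eqref{eq:lower} one has to compare the samples of two diffusions whose diffusion coefficients differ by a bump of width $h=n^{-1/(2\beta+1)}$. Comparisons of this kind are behind the lower bounds for the diffusion coefficient itself, obtained by Hoffmann \cite{Hof} and Hoffmann and Ray \cite{HR} at high frequency and, by spectral methods, by Gobet, Hoffmann and Rei\ss\ \cite{GHR} at a fixed step. The difficulty of the intermediate regime is that the step goes to zero while the bump remains much narrower than a typical increment, as $h\le\Delta_n\ll\sqrt{\Delta_n}$. In \cite{AG}, which contains the only earlier proof of \eqref{eq:lower} that we know of, the two models are interpolated and the score is written as the conditional expectation of a Malliavin weight. The weight is then expanded, and its leading term is bounded through local times of Brownian bridges.

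In this paper we give an elementary proof of \eqref{eq:lower}. Our first hypothesis is an Ornstein--Uhlenbeck process $X$. The second is $\tilde X=G^{-1}(Y)$, where $G$ is a diffeomorphism close to the identity and $Y$ is obtained from $X$ by adding a multiple of $U'$ to the drift. Each of these two operations produces in the drift a term whose third derivative is of order $h^{\beta-4}$, and this is not allowed in $\Sigma$ when $3\le\beta<4$. We choose $U$ so that the two terms cancel. We then bound the effects of the two operations separately, each time by a comparison with the Gaussian process $X$.

The central point is the inequality
\begin{equation}\label{eq:key}
\E\Big[\Big(\E\Big[\int_0^\Delta \sigma U'(X_s)\,dB_s\ \Big|\ X_0,X_\Delta\Big]\Big)^2\Big]\le 36\,\E[U(X_0)^2],
\end{equation}
where $\sigma$ is the diffusion coefficient of $X$. It holds for every $\Delta>0$, and no derivative of $U$ appears on its right-hand side. Its proof rests on the fact that conditioning on $(X_0,X_\Delta)$ preserves the orthogonality of Hermite polynomials of different degrees.

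Several ingredients are borrowed. The use of two hypotheses with different diffusion coefficients, and the size of the bump, come from \cite{AG}. Reducing to a constant diffusion coefficient (the Lamperti transform) and conditioning the Girsanov density on the endpoints is the approach of Dacunha-Castelle and Florens-Zmirou \cite{DF}. The entropy of a Gaussian law under a change of variable is computed as in Talagrand \cite{Tal}. Our contribution is the pair of hypotheses and the use of \eqref{eq:key}. No result of \cite{AG} enters the proof.

The paper is organized as follows. Section \ref{s:model} recalls the assumptions and Section \ref{s:result} states the theorem. In Section \ref{s:proofs} we deduce the theorem from two entropy bounds and prove the first one. Section \ref{s:drift} proves the second one, including \eqref{eq:key}. Appendix \ref{s:hermite} collects the classical facts on Hermite polynomials that we need.

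\section{Model Assumptions}\label{s:model}

The assumptions are those of \cite{AG}. They involve positive constants $(a_l)_{0\le l\le3}$, $(b_l)_{0\le l\le3}$, $a_{\min}<a_0$, $\tilde C$ and $\tilde\rho$.

\medskip\noindent
\textbf{A1}: \textit{The coefficients are of class $\mathcal C^3$, with $a_{\min}\le|a|\le a_0$, $|b(0)|\le b_0$, and $\norm{a^{(l)}}_\infty\le a_l$, $\norm{b^{(l)}}_\infty\le b_l$ for $l=1,2,3$.}

\medskip\noindent
\textbf{A2 (Drift condition)}: \textit{We have $xb(x)\le-\tilde C|x|$ whenever $|x|\ge\tilde\rho$.}

\medskip
Under A1--A2, equation \eqref{eq:model} has a unique invariant probability (see Chapter 1 of \cite{Kut}), with density
\begin{equation}\label{eq:inv}
\pi_{(a,b)}(x)\ \propto\ \frac1{a^2(x)}\exp\Big(2\int_0^x\frac{b(y)}{a^2(y)}\,dy\Big).
\end{equation}
The symbol $\E_{(a,b)}$ refers to the stationary solution.

\begin{definition}
Let $\beta,\mathcal L>0$ and let $m$ be the largest integer such that $m<\beta$. The H\"older class $\mathcal H(\beta,\mathcal L)$ consists of the functions $g$ with $\norm{g^{(j)}}_\infty\le\mathcal L$ for $0\le j\le m$ and $|g^{(m)}(x+t)-g^{(m)}(x)|\le\mathcal L|t|^{\beta-m}$ for all $x,t\in\R$.
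\end{definition}

\begin{definition}
The class $\Sigma=\Sigma(\beta,\mathcal L,a_{\min},(a_l)_l,(b_l)_l,\tilde C,\tilde\rho)$ consists of the pairs $(a,b)$ which satisfy A1--A2 with these constants and for which $\pi_{(a,b)}\in\mathcal H(\beta,\mathcal L)$.
\end{definition}

\section{Main result}\label{s:result}

An estimator $\hat\pi_n$ is any real measurable function of $(X_{i\Delta_n})_{0\le i\le n}$.

\begin{theorem}\label{th:main}
Let $\beta\ge3$, $\mathcal L>0$, $(a_l)_{0\le l\le3},(b_l)_{0\le l\le3}\in(0,\infty)^4$, $0<a_{\min}<a_0$ and $\tilde C>0$. There exists $\tilde\rho>0$ with the following property. For every $x^*\in\R$ and $D>0$ there are $c>0$ and $n_0\ge1$ such that, for all $n\ge n_0$ and all $\Delta_n\in(0,D]$,
\[
\inf_{\hat\pi_n}\ \sup_{(a,b)\in\Sigma}\E_{(a,b)}\big[(\hat\pi_n-\pi_{(a,b)}(x^*))^2\big]\ \ge\ c\,n^{-\frac{2\beta}{2\beta+1}}.
\]
\end{theorem}

\begin{remark}
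Theorem 3 of \cite{AG} asserts this bound for $T_n\ge T_0$, under the conditions $\Delta_n\ge T_n^{-1/(2\beta)}$ and $\Delta_n=O(n^{-\gamma})$ for some $\gamma>0$. It follows from Theorem \ref{th:main} with $D=\sup_n\Delta_n$ and $T_0=n_0D$, because $T_n\ge T_0$ then forces $n\ge n_0$. Thus the two conditions on the step can be replaced by its boundedness. Of course, the bound gives the right order only when $\Delta_n\gtrsim T_n^{-1/(2\beta)}$, since $1/T_n$ is larger otherwise.
\end{remark}

\section{Proofs}\label{s:proofs}

We write $\Delta$ for $\Delta_n$, $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$, and $\KL(\mu|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$. We use Pinsker's inequality and the comparison with the $\chi^2$ divergence (Section 2.4 of \cite{Ts}):
\begin{equation}\label{eq:div}
2\,\TV(\mu,\nu)^2\le\KL(\mu|\nu)\le\int\Big(\frac{d\mu}{d\nu}-1\Big)^2d\nu .
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}

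Put $\sigma=(a_{\min}+a_0)/2$. The first hypothesis is
\[
a(x)=\sigma,\qquad b(x)=-\eta x,
\]
with $\eta>0$. From now on $X$ denotes the corresponding stationary Ornstein--Uhlenbeck process. It is centered and Gaussian, with $\E[X_sX_t]=ve^{-\eta|t-s|}$ and $v=\sigma^2/(2\eta)$. Its invariant density $\pi$ is that of $\mathcal N(0,v)$, and we write $\norm\cdot_\pi$ for the norm of $L^2(\pi)$. As $\eta\to0$, the function $\pi$ and each of its derivatives tend uniformly to $0$. We can therefore fix $\eta\le b_1/2$ such that $\pi\in\mathcal H(\beta,\mathcal L/4)$. With $\tilde\rho=2\tilde C/\eta$, we have $(a,b)\in\Sigma$.

For the second hypothesis, take a $\mathcal C^\infty$ function $\psi$ supported in $[-1,1]$ with $\psi'(0)=\norm{\psi'}_\infty=1$. For a constant $\varepsilon\in(0,1/2]$ to be chosen later, set
\begin{equation}\label{eq:calib}
h=n^{-\frac1{2\beta+1}},\qquad\delta=\varepsilon h^\beta,\qquad\text{so that}\quad n\delta^2h=\varepsilon^2,
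\end{equation}
and
\[
\kappa(x)=\delta h\,\psi\Big(\frac{x-x^*}h\Big),\qquad G(x)=x+\kappa(x).
\]
Since $\norm{\kappa'}_\infty=\delta\le1/2$, the map $G$ is a smooth increasing diffeomorphism of $\R$. It is the identity outside $[x^*-h,x^*+h]$. We define
\[
\tilde a=\frac\sigma{G'},\qquad\tilde b=-\frac{\eta\,G}{G'} .
\]
As $2\tilde b/\tilde a^2=-GG'/v$, formula \eqref{eq:inv} gives the invariant density
\[
\tilde\pi=Z^{-1}\,(\pi\circ G)\,(G')^2,
\]
where $Z$ is the normalizing constant. Let $\tilde X$ be the stationary solution with coefficients $(\tilde a,\tilde b)$, and let $P$ and $\tilde P$ be the laws of $(X_{i\Delta})_{0\le i\le n}$ and $(\tilde X_{i\Delta})_{0\le i\le n}$.

We show that, if $\varepsilon$ is small enough and then $n_0$ is large enough, the following holds for $n\ge n_0$ and $\Delta\le D$:
\begin{enumerate}
\item $(\tilde a,\tilde b)\in\Sigma$;
\item $\tilde\pi(x^*)-\pi(x^*)\ge\pi(x^*)\,\delta$;
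\item $\TV(\tilde P,P)\le1/2$.
\end{enumerate}
The theorem follows by Le Cam's argument. Indeed, by point 2 any estimator satisfies
\[
(\hat\pi_n-\pi(x^*))^2+(\hat\pi_n-\tilde\pi(x^*))^2\ge\tfrac12\pi(x^*)^2\delta^2 .
\]
We integrate this against the measure $P\wedge\tilde P$, whose mass is $1-\TV(\tilde P,P)\ge1/2$. One of the two risks is then at least $\pi(x^*)^2\delta^2/8$, which is the claim with $c=\pi(x^*)^2\varepsilon^2/8$.

Below, $C$ is a constant which may vary from one occurrence to the next and does not depend on $n$, $\Delta$, $D$ or $\varepsilon$.

\medskip\noindent\underline{Proof of point 1.}
Let $w$ be any of the three functions $\tilde a-a$, $\tilde b-b$ and $Z\tilde\pi-\pi$. At the point $x=x^*+hu$ we have $G(x)=x^*+hu+\delta h\psi(u)$ and $G'(x)=1+\delta\psi'(u)$. Hence $w(x^*+hu)=\Phi(u,h,\delta)$, where $\Phi$ is a fixed smooth function on $\R\times[0,1]\times[0,1/2]$ which vanishes if $|u|\ge1$ or $\delta=0$. The mean value theorem in the variable $\delta$ gives $|\partial_u^j\Phi|\le C\delta$, that is
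\begin{equation}\label{eq:w}
\norm{w^{(j)}}_\infty\le C\delta h^{-j}=C\varepsilon h^{\beta-j},\qquad0\le j\le m+1 .
\end{equation}
Since $\beta\ge3$, this covers $j\le3$, and for such $j$ the bound is at most $C\varepsilon$. The pair $(a,b)$ satisfies all the inequalities of A1 with a fixed margin, so $(\tilde a,\tilde b)$ satisfies A1 for small $\varepsilon$. So does it satisfy A2, because for $|x|\ge\tilde\rho$
\[
x\tilde b(x)\le-\eta x^2+C\varepsilon|x|\le-(2\tilde C-C\varepsilon)|x| .
\]

Now take $w=Z\tilde\pi-\pi$. It is supported in an interval of length $2h$, so
\begin{equation}\label{eq:Z}
|Z-1|=\Big|\int_\R w(x)\,dx\Big|\le C\delta h .
\end{equation}
From \eqref{eq:w} with $j=m$ and $j=m+1$, and since $0<\beta-m\le1$,
\[
|w^{(m)}(x+t)-w^{(m)}(x)|\le C\varepsilon h^{\beta-m}\min(1,|t|/h)\le C\varepsilon|t|^{\beta-m}.
\]
Thus $w\in\mathcal H(\beta,C\varepsilon)$. For small $\varepsilon$ we have $C\varepsilon\le\mathcal L/4$ and $Z\ge1/2$, whence $\tilde\pi=(\pi+w)/Z\in\mathcal H(\beta,\mathcal L)$.

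\medskip\noindent\underline{Proof of point 2.}
We have $Z\tilde\pi(x^*)=\pi(x^*+\delta h\psi(0))(1+\delta)^2$. Using \eqref{eq:Z} and the boundedness of $\pi'$, we get
\[
\tilde\pi(x^*)-\pi(x^*)\ge2\pi(x^*)\delta-C\delta h,
\]
and $Ch\le\pi(x^*)$ for large $n$.

\medskip\noindent\underline{Proof of point 3.}
Set $Y=G(\tilde X)$ and $U=\frac12\log(G'\circ G^{-1})$, so that $U'\circ G=G''/(2(G')^2)$. Observe that $G'\tilde a=\sigma$, $G'\tilde b=-\eta G$ and $\frac12G''\tilde a^2=\sigma^2\,U'\circ G$. By It\^o's formula, $Y$ is therefore a stationary solution of
\begin{equation}\label{eq:Y}
dY_t=\big(-\eta Y_t+\sigma^2U'(Y_t)\big)\,dt+\sigma\,dB_t .
\end{equation}
The pair of coefficients of $Y$ need not be in $\Sigma$, as this process only serves for comparison. Let $Q$ be the law of $(Y_{i\Delta})_{0\le i\le n}$ and $R$ the law of $(G^{-1}(X_{i\Delta}))_{0\le i\le n}$. Applying the bijection $G$ to each coordinate sends $\tilde P$ to $Q$ and $R$ to $P$. Hence $\TV(\tilde P,R)=\TV(Q,P)$, and the triangle inequality and \eqref{eq:div} yield
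\begin{equation}\label{eq:split}
\TV(\tilde P,P)\le\TV(R,P)+\TV(Q,P)\le\sqrt{\KL(P|R)}+\sqrt{\KL(Q|P)} .
\end{equation}
The two terms are bounded in the next two propositions, proved in Sections \ref{s:variable} and \ref{s:drift}. Both hold for all $n\ge1$ and $\Delta>0$.

\begin{proposition}[Change of variable]\label{p:variable}
Let $\kappa\in\mathcal C_c^\infty(\R)$ with $\norm{\kappa'}_\infty\le1/2$, let $G(x)=x+\kappa(x)$, and let $R$ be the law of $(G^{-1}(X_{i\Delta}))_{0\le i\le n}$. Then
\[
\KL(P|R)\le n\big(3\norm{\kappa'}_\pi^2+v^{-1}\norm\kappa_\pi^2\big).
\]
\end{proposition}

\begin{proposition}[Change of drift]\label{p:drift}
Let $U\in\mathcal C_c^\infty(\R)$ with $\norm U_\infty\le1$ and $K:=\sigma^2\Delta\norm{U'}_\infty^2\le1$. Let $Q$ be the law of $(Y_{i\Delta})_{0\le i\le n}$, where $Y$ is the stationary solution of \eqref{eq:Y}. Then, for an absolute constant $C_0$,
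\[
\KL(Q|P)\le C_0\,n\big(\norm U_\pi^2+K^2\big).
\]
\end{proposition}

In our case $\kappa$, $\kappa'$ and $U$ are supported in $[x^*-h,x^*+h]$ and bounded by $C\delta$, so their squared norms in $L^2(\pi)$ are at most $C\delta^2h$. Moreover $\norm U_\infty\le\delta\le1$ and $\norm{U'}_\infty\le C\delta/h$. Hence $K\le CD\delta^2/h^2$, which is at most $1$ for large $n$. With \eqref{eq:calib} we obtain
\[
\KL(P|R)+\KL(Q|P)\le Cn\delta^2h+CD^2n\delta^4h^{-4}=C\varepsilon^2+CD^2\varepsilon^4h^{2\beta-5}.
\]
The last term tends to $0$ because $\beta\ge3$. Taking $\varepsilon$ small and then $n_0$ large, point 3 follows from \eqref{eq:split}. \qed

\subsection{Proof of Proposition \ref{p:variable}}\label{s:variable}

Let $\rho=e^{-\eta\Delta}$. The law $P$ has the Gaussian density $f\propto e^{-S/2}$ on $\R^{n+1}$, where
\[
S(x)=\frac{x_0^2}v+\sum_{i=0}^{n-1}\frac{(x_{i+1}-\rho x_i)^2}{v(1-\rho^2)} .
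\]
Write $\boldsymbol\kappa(x)=(\kappa(x_0),\dots,\kappa(x_n))$. The density of $R$ is $f(x+\boldsymbol\kappa(x))\prod_{i=0}^n(1+\kappa'(x_i))$. As $S$ is a quadratic form,
\[
\log\frac{dP}{dR}(x)=-\boldsymbol\kappa(x)\cdot\nabla\log f(x)-\sum_{i=0}^n\log(1+\kappa'(x_i))+\frac12S(\boldsymbol\kappa(x)).
\]
We integrate against $f$. An integration by parts gives $-\int\kappa(x_i)\,\partial_if\,dx=\int\kappa'(x_i)f\,dx$. Since $t-\log(1+t)\le t^2$ for $|t|\le1/2$, we deduce
\begin{equation}\label{eq:KLR}
\KL(P|R)\le(n+1)\norm{\kappa'}_\pi^2+\frac{\norm\kappa_\pi^2}{2v}+\frac n{2v}\,\frac{\E[(\kappa(X_\Delta)-\rho\kappa(X_0))^2]}{1-\rho^2}.
\end{equation}
Expand $\kappa=\sum_k\kappa_kH_k$ in the Hermite basis of Appendix \ref{s:hermite}. By \eqref{eq:mehler}, the last expectation equals $\sum_k\kappa_k^2(1+\rho^2-2\rho^{k+1})$. From $1-\rho^k\le k(1-\rho)$ and $2\rho\le1+\rho$ we get
\[
1+\rho^2-2\rho^{k+1}=(1-\rho)^2+2\rho(1-\rho^k)\le(1-\rho^2)(1+k).
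\]
By \eqref{eq:spectral}, the last fraction in \eqref{eq:KLR} is thus at most $\sum_k(1+k)\kappa_k^2=\norm\kappa_\pi^2+v\norm{\kappa'}_\pi^2$. We conclude using $n+1\le2n$. \qed

\section{Proof of Proposition \ref{p:drift}}\label{s:drift}

The proof has three steps. We first reduce the problem to the conditional expectation of a Girsanov density over one sampling interval. We then linearize this density, and finally we prove \eqref{eq:key} for the linear term. We write $\G=\sigma(X_0,X_\Delta)$, and $\norm\cdot_2$ for the $L^2$ norm of a random variable.

\medskip\noindent\textbf{Step 1: Reduction to one interval.}\\
For $t\le\Delta$ define
\[
M_t=\int_0^t\sigma U'(X_s)\,dB_s,\qquad\mathcal E_t=\exp\big(M_t-\tfrac12\langle M\rangle_t\big),
\]
and note that $\langle M\rangle_t\le K$. By Girsanov's theorem, under the probability with density $\mathcal E_\Delta$ the process $X$ solves \eqref{eq:Y} on $[0,\Delta]$, for a new Brownian motion and with initial law $\pi$. The transition kernels $p$ of $X$ and $q$ of $Y$ at time $\Delta$ are therefore related, for almost every $x$, by
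\[
q(x,dy)=r(x,y)\,p(x,dy),\qquad\text{where}\quad r(X_0,X_\Delta)=\E[\mathcal E_\Delta\,|\,\G].
\]

By \eqref{eq:inv}, the invariant density of $Y$ is $\pi_U=e^{2U}\pi/\int e^{2U}\pi$. Since $\norm U_\infty\le1$, we have $\pi_U\le e^4\pi$ and, by \eqref{eq:div},
\[
\KL(\pi_U|\pi)\le\frac{\mathrm{Var}(e^{2U(X_0)})}{(\int e^{2U}\pi)^2}\le e^4\norm{e^{2U}-1}_\pi^2\le4e^8\norm U_\pi^2 .
\]
The logarithm of $dQ/dP$ is the sum of an initial term and $n$ transition terms. Using the stationarity of $Y$, and \eqref{eq:div} for each $x$, we obtain
\begin{align}
\KL(Q|P)&=\KL(\pi_U|\pi)+n\int_\R\KL\big(q(x,\cdot)\,|\,p(x,\cdot)\big)\,\pi_U(x)\,dx\nonumber\\
&\le4e^8\norm U_\pi^2+e^4\,n\,\norm{\E[\mathcal E_\Delta-1\,|\,\G]}_2^2 .\label{eq:chain}
\end{align}

\medskip\noindent\textbf{Step 2: Linearization of the density.}\\
We have $\mathcal E_t^2\le e^K\exp(2M_t-2\langle M\rangle_t)$, and this last exponential has mean one. As $K\le1$, it follows that
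\[
\E[(\mathcal E_t-1)^2]=\E[\mathcal E_t^2]-1\le e^K-1\le2K .
\]
Now $\mathcal E_\Delta-1-M_\Delta=\int_0^\Delta(\mathcal E_t-1)\,\sigma U'(X_t)\,dB_t$, so It\^o's isometry gives $\norm{\mathcal E_\Delta-1-M_\Delta}_2^2\le2K^2$. Conditional expectation being a contraction of $L^2$,
\begin{equation}\label{eq:lin}
\norm{\E[\mathcal E_\Delta-1\,|\,\G]}_2^2\le2\norm{\E[M_\Delta\,|\,\G]}_2^2+4K^2 .
\end{equation}
By \eqref{eq:chain} and \eqref{eq:lin}, it only remains to prove \eqref{eq:key}, namely $\norm{\E[M_\Delta\,|\,\G]}_2\le6\norm U_\pi$.

\medskip\noindent\textbf{Step 3: The linear term.}\\
Let $L$ be the generator of $X$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\E[M_\Delta\,|\,\G]=U(X_\Delta)-U(X_0)-J(LU),\qquad\text{where}\quad J(g)=\E\Big[\int_0^\Delta g(X_s)\,ds\ \Big|\ \G\Big].
\end{equation}
The first two terms have norm $\norm U_\pi$ each, so we have to show that $\norm{J(LU)}_2\le4\norm U_\pi$. By stationarity, $J$ is a bounded operator from $L^2(\pi)$ to $L^2$. Writing $U=\sum_ku_kH_k$, we get from \eqref{eq:spectral}
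\begin{equation}\label{eq:series}
J(LU)=-\sum_{k\ge1}\eta k\,u_k\,J(H_k).
\end{equation}

We now compute $J(H_k)$. Since $X$ is Gaussian, for $0\le s\le\Delta$ we can write $\E[X_s\,|\,\G]=c_s\xi_s$, where $c_s\in(0,1]$ and $\xi_s$ is a linear combination of $X_0$ and $X_\Delta$ with variance $v$. The residual $X_s-c_s\xi_s$ is independent of $\G$, and the correlation of $X_s$ and $\xi_s$ is $c_s$. By \eqref{eq:mehler},
\[
\E[H_k(X_s)\,|\,\G]=\E[H_k(X_s)\,|\,\xi_s]=c_s^kH_k(\xi_s),\qquad\text{so that}\quad J(H_k)=\int_0^\Delta c_s^k\,H_k(\xi_s)\,ds .
\]
For any $s,t$ the pair $(\xi_s,\xi_t)$ is Gaussian, so \eqref{eq:mehler} also gives $\E[H_j(\xi_s)H_k(\xi_t)]=0$ for $j\ne k$. Consequently the variables $J(H_k)$ are pairwise orthogonal, and $\norm{J(H_k)}_2\le\int_0^\Delta c_s^k\,ds$.

To bound $c_s$, put $\alpha=e^{-2\eta s}$ and $\alpha'=e^{-2\eta(\Delta-s)}$. The correlations of $X_s$ with $X_0$ and $X_\Delta$ are $\sqrt\alpha$ and $\sqrt{\alpha'}$, and the correlation of $X_0$ and $X_\Delta$ is $\sqrt{\alpha\alpha'}$. The linear regression formula reads
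\[
c_s^2=\frac{\alpha+\alpha'-2\alpha\alpha'}{1-\alpha\alpha'}=1-\frac{(1-\alpha)(1-\alpha')}{1-\alpha\alpha'} .
\]
If $s\le\Delta/2$, then $\alpha'\le\alpha$, which is equivalent to $\frac{1-\alpha'}{1-\alpha\alpha'}\ge\frac1{1+\alpha}$. Hence $c_s^2\le\frac{2\alpha}{1+\alpha}\le\sqrt\alpha=e^{-\eta s}$. As $c_{\Delta-s}=c_s$, we deduce for $k\ge1$
\[
\norm{J(H_k)}_2\le2\int_0^\infty e^{-\eta ks/2}\,ds=\frac4{\eta k}.
\]
This compensates exactly the factor $\eta k$ in \eqref{eq:series}. By orthogonality,
\[
\norm{J(LU)}_2^2=\sum_{k\ge1}(\eta k)^2u_k^2\,\norm{J(H_k)}_2^2\le16\sum_{k\ge1}u_k^2\le16\norm U_\pi^2 .
\]
Together with \eqref{eq:ito}, this proves \eqref{eq:key} and the proposition. \qed

\appendix
\section{Hermite polynomials, some classical facts}\label{s:hermite}

A general reference is \cite{Jan}. Let $\pi$ be the density of $\mathcal N(0,v)$ with $v=\sigma^2/(2\eta)$, and let $Lg=\frac{\sigma^2}2g''-\eta xg'$. The polynomials $H_k$ defined by
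\[
\exp\Big(\frac{tx}{\sqrt v}-\frac{t^2}2\Big)=\sum_{k\ge0}\frac{t^k}{\sqrt{k!}}\,H_k(x)
\]
form an orthonormal basis of $L^2(\pi)$ and satisfy $LH_k=-\eta kH_k$.

Let $(\xi,\xi')$ be a Gaussian pair with both marginals $\mathcal N(0,v)$ and correlation $\theta\in[-1,1]$. Mehler's formula states that
\begin{equation}\label{eq:mehler}
\E[H_k(\xi)\,|\,\xi']=\theta^kH_k(\xi'),\qquad\text{and hence}\qquad\E[H_k(\xi)H_j(\xi')]=\theta^k\,\mathbf 1_{j=k}.
\end{equation}
It is obtained by comparing the powers of $t$ in the identity $\E[e^{t\xi/\sqrt v-t^2/2}\,|\,\xi']=e^{\theta t\xi'/\sqrt v-(\theta t)^2/2}$.

Finally, let $g=\sum_kg_kH_k\in\mathcal C_c^\infty(\R)$. For any smooth $\varphi$, integration by parts gives $\int(Lg)\varphi\,\pi=-\eta v\int g'\varphi'\,\pi=\int g(L\varphi)\,\pi$. Choosing $\varphi=H_k$ and then $\varphi=g$, we find
\begin{equation}\label{eq:spectral}
Lg=-\sum_{k\ge1}\eta k\,g_kH_k\quad\text{in }L^2(\pi),\qquad\sum_{k\ge1}k\,g_k^2=v\norm{g'}_\pi^2 .
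\end{equation}

\end{document}
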